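\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\epsilon}
\newcommand{\Ro}{\mathsf R}
\newcommand{\Sh}{\mathsf V}
\DeclareMathOperator{\osc}{osc}

\title{The width of the tangency band in near-integrable Hamiltonian impact systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a near-integrable impact system with two degrees of freedom, the orbits that graze the wall stay in a thin band around the tangent torus. Pnueli and Rom-Kedar bounded the width of this band from above. We determine the width for every rotation angle $\Omega$ of the tangent torus. Let $M(\omega)$ be the supremum of the Birkhoff sums of the Melnikov function, assumed non-zero, over the rotation by $\omega$. Up to constants that are uniform in $\Omega$, the band extends to the distance $\inf_\omega(\ep M(\omega)+|\omega-\Omega|)$ on the non-impacting side and $\inf_\omega(\ep M(\omega)+|\omega-\Omega|^2)$ on the impacting side. For every irrational $\Omega/2\pi$, both widths divided by $\ep$ tend to $M(\Omega)$. At every non-degenerate resonance they are asymptotic to explicit multiples of $\ep^{1/2}$ and $\ep^{2/3}$. In the Diophantine case, under a Morse condition and for either sign of the shear, some orbit crosses all but an arbitrarily small fraction of the band in $O(\ep^{-2})$ returns.
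\end{abstract}

\section{Background}

A Hamiltonian impact system follows a smooth flow inside a domain and reflects elastically at its boundary. An orbit that reaches the boundary with zero normal velocity separates impacting from non-impacting motion, and return maps have a square-root singularity there. The dynamics near an isolated grazing periodic orbit has been studied since the work of Nordmark \cite{No}. In an integrable system a whole torus may graze.

Pnueli and Rom-Kedar studied such a torus for two weakly coupled oscillators, one of which hits a wall. KAM tori survive on both of its sides \cite{PR18} and confine the grazing orbits to a \emph{tangency band}. In \cite{PR} they derived the return map in this band and estimated its width. Their Theorem 3 gives $O(\ep)$ for a Diophantine rotation angle. At resonance it gives $O(\ep^{1/2})$ on the non-impacting side and $O(\ep^{2/3})$ on the impacting side. (The underlying Theorem 5.1 reaches every exponent strictly below these.) The only lower bound there is the size $\ep$ of a single step. Their simulations of a truncated map showed the larger widths at the strongest resonance only, and showed orbits that slowly cross the band. We know of no later progress on these questions.

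Here we prove matching upper and lower bounds for all rotation angles, in the smoothness class of \cite{PR}. We find the leading constants, and we construct crossing orbits. The upper bounds rest on an invariant curve theorem in which the perturbation need only be small in $C^0$, while its derivatives may grow like a power of the small parameter. The lower bounds come from an exact identity that expresses conservation of area.

Several tools are borrowed. The splitting of the return map into a smooth map and a discontinuity map goes back to Nordmark \cite{No}. Using the angle of the impacting oscillator as time is standard, see \cite{Zh}. Ortega \cite{Or1,Or2} proved small twist theorems with an averaged twist for a fixed rotation angle. Proposition \ref{kam} is related to these, and obtains uniformity in the angle from averaging along Dirichlet approximants, as in Lochak \cite{Lo}. The crossing orbits combine a cone argument from converse KAM theory \cite{Ma,MP} with a variant of the trimming of curves of Katznelson and Ornstein \cite{KO}.

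Section \ref{s2} contains the setup and the results, and Section \ref{s3} puts the return map in normal form. Upper bounds are proved in Section \ref{s4}, lower bounds in Section \ref{s5}, and the existence of crossing orbits in Section \ref{s6}. Section \ref{s7} treats the truncated map, and Section \ref{s8} lists what remains open.

\section{Set up and main results}\label{s2}
\subsection{Setup}

Consider the Hamiltonian
\[
H=\tfrac12p_1^2+V_1(q_1)+\tfrac12p_2^2+V_2(q_2)+\ep V_c(q_1,q_2),\qquad q_1\ge q^w,
\]
with the reflection $p_1\mapsto-p_1$ at the wall $q_1=q^w<0$. As in \cite[Definition 2.2]{PR}, the potentials are $C^8$, and for $i=1,2$ we have $V_i(0)=0$, $qV_i'(q)>0$ for $q\neq0$, and $V_i\to\infty$ at infinity.

Let $e_*=V_1(q^w)$ and take an energy $E>e_*$. Let $T(e)$ be the period of the first oscillator without the wall. Let $H_2(I)$ be the energy of the second oscillator as a function of its action, and $\omega_2=H_2'$. On the tangent torus $H_2(I)=E-e_*$. At this action put
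\[
\Omega=\omega_2\,T(E-H_2),\qquad \tau=\frac{d}{dI}\bigl[\omega_2\,T(E-H_2)\bigr],\qquad \alpha=\frac{(2\omega_2)^{3/2}}{|V_1'(q^w)|}.
\]
The energy ranges over a compact set $\mathcal E\subset(e_*,\infty)$ on which $\tau\ne0$, and constants are uniform on $\mathcal E$. The twist condition is also used in \cite{PR}. It cannot be dropped: for two equal linear oscillators coupled by $q_1q_2$, beats carry a tangent orbit a distance of order one.

We write $\T=\mathbb R/2\pi\mathbb Z$ and $\osc g=\sup g-\inf g$, and $\langle g\rangle$ is the mean over $\T$.

\subsubsection*{The return map}

Put
\[
H_w=\tfrac12p_2^2+V_2(q_2)+\ep V_c(q^w,q_2),\qquad \tilde V=V_c(q_1,q_2)-V_c(q^w,q_2).
\]
Let $(\theta,K)$ be angle and action for $H_w$, with $K=0$ on the level $H_w=E-e_*$. Remove the wall for a moment, and use $(\theta,K)$ as coordinates on the section $\Sigma=\{H=E,\ p_1=0,\ q_1<0\}$ near the tangent torus. On $\Sigma$ we have $V_1+\ep\tilde V=E-H_w$. The left side decreases in $q_1$ and equals $e_*$ at the wall. Hence a point of $\Sigma$ is behind the wall exactly when $K<0$, and the \emph{singularity curve} is $\sigma=\{K=0\}$.

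Let $P$ be the return map of the smooth flow to $\Sigma$. Let $D$ be the identity on $K\ge0$. For $K<0$, let $D$ follow the smooth flow backwards to the wall, reflect, and follow it backwards to $\Sigma$. The return map of the impact system is the area-preserving homeomorphism $F=P\circ D$. The \emph{singularity set} and the upper and lower widths of the tangency band are
\[
\mathcal S=\bigcup_{n\in\mathbb Z}F^n\sigma,\qquad W^+=\sup_{\mathcal S}K,\qquad W^-=\sup_{\mathcal S}(-K).
\]
In \cite{PR} the section is at $q_1>0$. The smooth flow over half an oscillation conjugates the two return maps. It matches their singularity curves and is $O(\ep)$-close in $C^1$ to an integrable map. So the widths of \cite{PR} agree with ours up to a factor $1+O(\ep)$.

Let $q_1(s)$ be the unperturbed tangent motion that starts at the wall, and $q_2(\theta)$ the position of the second oscillator on the tangent torus. The Melnikov potential and function are
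\[
U(\theta)=\int_0^{T(e_*)}\tilde V\bigl(q_1(s),q_2(\theta+\omega_2s)\bigr)\,ds\in C^8,\qquad f=-U'.
\]
Up to a shift of the argument, $\ep f$ is the leading term of the kick in \cite[Theorem 2]{PR}.

\subsection{Main results}

For $\omega\in\mathbb R$ define
\[
M(\omega)=\sup_{n\ge1,\ \theta\in\T}\Bigl|\sum_{k=0}^{n-1}f(\theta+k\omega)\Bigr|\in[0,\infty].
\]
Any bounded solution of the cohomological equation
\begin{equation}\label{coh}
u(\theta+\omega)-u(\theta)=f(\theta)
\end{equation}
satisfies $M(\omega)\le\osc u$. Conversely, if $M(\omega)<\infty$ then \eqref{coh} has a continuous solution $u_\omega$ with zero mean and $|u_\omega|\le M(\omega)$. For irrational $\omega/2\pi$ this is the Gottschalk--Hedlund theorem \cite{GH}, and then $\osc u_\omega=M(\omega)$. For $\omega=2\pi p/q$, take minus the average of the Birkhoff sums of lengths $0,\dots,q-1$. Put
\[
w_+=\inf_{\omega}\bigl(\ep M(\omega)+|\omega-\Omega|\bigr),\qquad
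w_-=\inf_{\omega}\bigl(\ep M(\omega)+|\omega-\Omega|^2\bigr).
\]

\begin{mainthm}\label{t1}
There are $C,\ep_0>0$ such that for all $E\in\mathcal E$ and $0<\ep<\ep_0$,
\[
C^{-1}(\ep+w_\pm)\le \ep+W^\pm\le C(\ep+w_\pm).
\]
If $f\not\equiv0$ for each $E\in\mathcal E$, then $C^{-1}w_\pm\le W^\pm\le Cw_\pm$. In all cases $W^+\le C\ep^{1/2}$ and $W^-\le C\ep^{2/3}$.
\end{mainthm}

No arithmetic condition is imposed. The theorem covers Liouville angles and the transition from resonant to non-resonant behavior as $E$ varies. At a fixed energy we also obtain the constants.

\begin{mainthm}\label{t2}
Fix $E\in\mathcal E$ and let $\ep\to0$.
\begin{enumerate}
\item[(a)] If $\Omega/2\pi$ is irrational, then $W^\pm/\ep\to M(\Omega)$, whether or not this is finite. If it is finite and $u=u_\Omega$, then on $\mathcal S$
\begin{equation}\label{strip}
-\max u-o(1)\le K/\ep-u(\theta)\le-\min u+o(1).
\end{equation}
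\item[(b)] If $\Omega=2\pi p/q$ and $\bar U(\theta)=\frac1q\sum_{k=0}^{q-1}U(\theta+k\Omega)$, then
\[
\frac{W^+}{\ep^{1/2}}\to\Bigl(\frac{2\osc\bar U}{|\tau|}\Bigr)^{1/2},\qquad
\frac{W^-}{\ep^{2/3}}\to\Bigl(\frac{3\osc\bar U}{2\alpha}\Bigr)^{2/3}.
\]
\end{enumerate}
\end{mainthm}

For rational $\Omega/2\pi$, $M(\Omega)$ is finite exactly when $\bar U$ is constant. Thus, for every $\Omega$, \emph{the widths are $O(\ep)$ if and only if $M(\Omega)<\infty$}. At each resonance $\bar U$ is non-constant for an open dense set of couplings. Indeed, one may add to $V_c$ a narrow bump at the corner $(\max q_1,\max q_2)$ of the projected torus, which only some of its periodic orbits approach. So the exponents $1/2$ and $2/3$ are generically attained at every resonance.

\begin{mainthm}\label{t3}
Fix $E\in\mathcal E$ with $\Omega/2\pi$ irrational and $M(\Omega)<\infty$. Assume that $u=u_\Omega$ is $C^2$ and has only non-degenerate critical points. For every $\eta>0$ there is $C_\eta$ such that, for all small $\ep$, some orbit of $F$ passes from
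\[
K/\ep-u(\theta)\le-\max u+\eta\qquad\text{to}\qquad K/\ep-u(\theta)\ge-\min u-\eta
\]
in at most $C_\eta\ep^{-2}$ returns.
\end{mainthm}

By \eqref{strip}, this orbit crosses almost the whole band. The function $u$ is $C^2$ if, for example, $|e^{im\Omega}-1|\ge c\,m^{-\nu}$ for all $m\ge1$ with some $\nu<4$.

\section{The near tangent return map}\label{s3}

All Hamiltonians below are piecewise continuous in time, together with their space derivatives.

\begin{lem}\label{flows}
(a) $P$ is the time-one map of $N(K)+\ep\,\mathcal U(\theta,K,t)$, where $N'$ and $\mathcal U$ are $C^7$ in $(\theta,K,\ep)$, and $N'(0)=\Omega+O(\ep)$, $N''(0)=\tau+O(\ep)$. The function $\mathcal U_0=\mathcal U|_{K=\ep=0}$ is $C^8$ in $\theta$, and $\int_0^1\mathcal U_0(\theta+\Omega t,t)\,dt=U(\theta)$.

(b) On $K<0$, $D$ is the time-one map of a Hamiltonian $H_D(\theta,K,t)$ with
\[
\bigl|\partial_\theta^a\partial_K^b\bigl(H_D-\tfrac23\alpha|K|^{3/2}\bigr)\bigr|\le C(\ep+|K|)\,|K|^{3/2-b},\qquad a+b\le7 .
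\]
\end{lem}

\begin{proof}
Let $Q(s,e)$ be the motion of the first oscillator with energy $e$ that starts at its left turning point. Let $A(e)$ be the enclosed area, so $A'=T$. The vector fields are $C^7$, hence so are $Q$, $T$, $q_2(\theta,K)$ and $H_w'(K)$.

(a) If $q_1=Q(tT(e),e)$, then $dp_1\wedge dq_1=dA\wedge dt$. On the energy surface, $e=e(\theta,K,t)$ is determined by
\begin{equation}\label{en}
e+\ep\tilde V\bigl(q_1,q_2(\theta,K)\bigr)=e_0(K):=E-H_w(K).
\end{equation}
By isoenergetic reduction, $(\theta,K)$ evolves in the time $t$ under the Hamiltonian $-A(e)$. This gives (a), with $N=-A(e_0(K))$ and $\mathcal U=\tilde V\int_0^1T(e_0-s\ep\tilde V)\,ds$.

(b) The map $D^{-1}$ is the return map to $\Sigma$ of the motion that stays \emph{behind} the wall and reflects from it. Let $B(e)$ be the area of the part $q_1\le q^w$ of the disc of energy at most $e$. With $q(v)$ the negative branch of $V_1^{-1}$,
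\[
B'(e)=\sqrt{e-e_*}\;a(e-e_*),\qquad a(s)=\sqrt2\int_0^1\frac{|q'(e_*+sv)|}{\sqrt{1-v}}\,dv .
\]
So $a\in C^7$ and $a(0)\omega_2^{3/2}=\alpha$. Put $q_1=Q(tB'(e),e)$ for $|t|\le\frac12$. The reflection glues $t=\frac12$ to $t=-\frac12$. As in (a), $D^{-1}$ is generated by $-B(e)$, with $e$ given by \eqref{en}. Reversing time, $D$ is generated by $B(e)$.

To estimate it, put $K=wy$ and $e=e_*+w\zeta$, with $w$ small and $-y,\zeta$ in compact subsets of $(0,\infty)$. The function $tB'(e)$ is $O(\sqrt w)$ in $C^7(\zeta)$, and $\partial_sQ(0,e)=0$. Hence $q_1-q^w=O(w)$ in $C^7(\zeta)$. Since $\tilde V$ is $C^8$ and vanishes at the wall, $\tilde V=O(w)$ in $C^7(\theta,y,\zeta)$. Now \eqref{en} gives $\zeta=-\omega_2y+O(\ep+w)$ in $C^7(\theta,y)$. Therefore
\[
B(e)=w^{3/2}\int_0^\zeta\sqrt v\,a(wv)\,dv=w^{3/2}\bigl(\tfrac23\alpha|y|^{3/2}+O(\ep+w)\bigr)\quad\text{in }C^7(\theta,y).
\]
Taking $w=|K|$ proves (b).
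\end{proof}

We cut these Hamiltonians off outside a fixed strip around $\sigma$, so that $F$ is a homeomorphism of the whole cylinder. By Section \ref{s4}, $\mathcal S$ never reaches the cut-off.

Next we magnify a layer of height $w\ge\ep$. Put $x=\theta$, $y=K/w$ and $\mu=\ep/w\le1$. The two sides of $\sigma$ are treated in parallel, with the following notation:
\[
\begin{array}{llll}
\text{upper side:}& F^+=P,& \Delta=w,& h(y)=\tfrac12\tau y^2;\\[2pt]
\text{lower side:}& F^-=F,& \Delta=\sqrt w,& h(y)=\tfrac23\alpha\max(-y,0)^{3/2}.
\end{array}
\]
Write $\Ro_\omega(x,y)=(x+\omega,y)$ and $\Sh_g(x,y)=(x,y+g(x))$.

\begin{lem}\label{nf}
We have $F^\pm=\Ro_\Omega\Sh_{\mu f}\Phi$, where $\Phi$ is the time-one map of $\Delta S$ and
\[
S=\kappa(t)h(y)+S_1(x,y,t),\qquad 0\le\kappa\le2,\qquad \int_0^1\kappa\,dt=1 .
\]
As $w\to0$, uniformly for $\ep\le w$:
\begin{enumerate}
\item[(a)] $S_1=O(\mu+\Delta)$ in $C^1$ on bounded sets of $y$.
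\item[(b)] On compact sets of $y$ (avoiding $0$ on the lower side), $\partial_y^2S_1=O(\Delta)$, the derivatives $\partial_x^a\partial_y^bS$ with $a+b\le7$ and $a\le6$ are bounded, and $\Delta\,\partial_x^7S\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
In the variables $(x,y)$ the Hamiltonian of $P$ is $\Omega y+\mu\,\mathcal U_0(x,t)+wS_0$, where
\[
S_0=\frac{N(wy)-N(0)-\Omega wy}{w^2}+\mu\,\frac{\mathcal U(x,wy,t)-\mathcal U_0(x,t)}{w}.
\]
This satisfies (a) and (b) with $\kappa=1$, by Taylor's formula. For $w\,\partial_x^7S_0\to0$ we use the uniform continuity of $\partial_\theta^7\mathcal U$ in $(K,\ep)$.

Put $U_t(x)=\int_0^t\mathcal U_0(x+\Omega s,s)\,ds\in C^8$. The flow of $\Omega y+\mu\,\mathcal U_0$ is $\Ro_{\Omega t}\Sh_{-\mu U_t'}$. Factoring it out gives $P=\Ro_\Omega\Sh_{\mu f}\Phi^+$, where $\Phi^+$ is generated by $wS^+$ and
\[
S^+=S_0\bigl(x+\Omega t,\ y-\mu U_t'(x),\ t\bigr).
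\]
The substitution preserves (a) and (b). This settles the upper side.

On the lower side $\Phi=\Phi^+D$. By Lemma \ref{flows}(b), $D$ is generated by $\sqrt w\,S^-$, where $S^-=0$ for $y\ge0$ and $|\partial_x^a\partial_y^b(S^--h)|\le Cw|y|^{3/2-b}$ for bounded $y<0$. Take $S=2S^-(x,y,2t)$ for $t<\frac12$ and $S=2\sqrt w\,S^+(x,y,2t-1)$ for $t\ge\frac12$.
\end{proof}

\section{Stable dynamics near tangency}\label{s4}

\subsection{An invariant curve theorem}

We use Moser's twist theorem \cite{Mo} in class $C^4$, where it is due to Herman \cite[Chapter IV]{He}. \emph{For each $\ell>0$ there is $\eta>0$ with the following property. Let $(\theta,r)\mapsto(\theta+r+\varphi_1,r+\varphi_2)$ be an embedding of $\T\times[a,a+\ell]$ under which every essential closed curve meets its image. If $\|\varphi_1\|_{C^4}+\|\varphi_2\|_{C^4}\le\eta$, then it has an invariant essential closed curve.} The number $\eta$ does not depend on $a$, by periodicity and compactness.

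\begin{prop}\label{kam}
For each $C_0\ge1$ there is $c>0$ with the following property. Let $J$ be an interval with $1/C_0\le|J|\le C_0$, and let $L\ge1$, $\delta>0$, $\nu\in\mathbb R$. Consider the Hamiltonian $\nu y+\delta S(x,y,t)$ on $\T\times J$, of period one in $t$. Let $\bar S$ be the time average of $S$ and $G=\nu y/\delta+\bar S$. Assume
\[
|\partial_x^a\partial_y^bS|\le C_0L^a\quad(a+b\le7),\qquad|\bar S_{yy}|\ge1/C_0,\qquad(|\nu|+\delta)^2L^7\le c,
\]
and one of the following:
\begin{enumerate}
\item[(i)] $|G_y|\ge1/C_0$, and $G$ has a level curve $y=Y_0(x)$ at distance at least $1/C_0$ from the boundary of $\T\times J$;
\item[(ii)] $\osc\bar S(\cdot,y)\le c$ for every $y\in J$.
\end{enumerate}
Then some iterate of the time-one map has an invariant essential closed curve whose whole orbit under the flow stays in $\T\times J$.
\end{prop}

\begin{proof}
Constants $C$ depend only on $C_0$. Put $\lambda=|\nu|+\delta$, so $\lambda L\le\sqrt c$.

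First, (ii) reduces to (i). The function $G_y(0,\cdot)$ is monotone, with slope at least $1/C_0$ in absolute value. So $|G_y(0,\cdot)|\ge|J|/6C_0$ on one of the outer thirds $J'$ of $J$. By interpolation, $\osc G_y(\cdot,y)\le C\sqrt c$. Hence $|G_y|\ge1/C$ on $\T\times J'$. The level curve through the midpoint of $\{0\}\times J'$ then oscillates by at most $Cc$. So (i) holds on $J'$ with a larger $C_0$.

\emph{Averaging.} In the variable $X=Lx$ the Hamiltonian is $L\nu y+L\delta(N+R)$, where $N=\bar S$ and $R=S-\bar S$ are bounded in $C^7(X,y)$. The function $\chi=-L\delta\int_0^tR\,dt$ is periodic in $t$ and vanishes at integer times. The generating function $Xy_1+\chi(X,y_1,t)$ gives the new Hamiltonian $L\nu y_1+L\delta(N(X_1,y_1)+R_+)$, where
\[
R_+=\frac\nu\delta\chi_X+\bigl[N(X,y)-N(X_1,y_1)\bigr]+\bigl[R(X,y,t)-R(X,y_1,t)\bigr].
\]
If $N$ and $R$ are bounded in $C^k$, then $\|R_+\|_{C^{k-1}}\le C\lambda L\|R\|_{C^k}$. Move the time average of $R_+$ into $N$ and repeat the step once. This changes $y$ by $O(\lambda L)$. We reach a Hamiltonian of the same form with
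\[
\|N-\bar S\|_{C^6(X,y)}\le C\lambda L,\qquad\|R\|_{C^5(X,y)}\le C\lambda^2L^2 .
\]

\emph{Action.} Let $G_1=\nu y/\delta+N$. Then $|\partial_yG_1|\ge\max(1/C,|\nu|/\delta-C)\ge\lambda/(C\delta)$. So $\delta G_1/\lambda$ has bounded derivatives of orders $1$ to $6$ in $(X,y)$, and its $y$-derivative is bounded away from zero. Its level curves near $Y_0$ therefore form a family $y=Y(x,I)$, which we label by $I=\langle Y\rangle$. Here $I$ fills an interval of length at least $1/C$, the derivatives of $Y$ in $(X,I)$ of orders $1$ to $6$ are bounded, and $1/C\le Y_I\le C$.

On these curves $G_1=\nu I/\delta+h_0(I)$, where $h_0=\langle N(x,Y)\rangle$ is bounded in $C^6$. Differentiating twice in $I$ gives
\[
N_{yy}Y_I^2+\partial_yG_1\,Y_{II}=h_0''.
\]
Multiply by $Y_I$ and average in $x$. The product $\partial_yG_1\,Y_I$ does not depend on $x$, while $\langle Y_{II}\rangle=0$ and $\langle Y_I\rangle=1$. Thus $h_0''=\langle N_{yy}Y_I^3\rangle$, and so $|h_0''|\ge1/C$.

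\emph{Angle.} The conjugate angle is $\theta=\int_0^xY_I\,dx$. For $0\le x\le2\pi$, the function $L\theta$ of $(X,LI)$ has bounded derivatives of orders $1$ to $5$, and its $X$-derivative is $Y_I\ge1/C$. Hence $R$ is $O(\lambda^2L^2)$ in $C^5(L\theta,LI)$. The Hamiltonian has become
\[
\nu I+\delta\bigl(h_0(I)+R(\theta,I,t)\bigr),\qquad\|R\|_{C^5(\theta,I)}\le C\lambda^2L^7\le Cc .
\]

Let $n=\lceil1/\delta\rceil$. By Gronwall's inequality in the frame rotating with speed $\nu$, the time-$n$ map is $O(c)$-close in $C^4$ to $(\theta,I)\mapsto(\theta+r(I),I)$, where $r=n\nu+n\delta h_0'$. It is exact, so every essential curve meets its image. Apply the twist theorem in the variables $(\theta,r)$, on the middle third of the range of $I$. During time $n$ the action changes by $O(c)$, so the orbit of the resulting curve stays in $\T\times J$.
\end{proof}

\subsection{Upper bounds on the widths}

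\begin{lem}\label{freq}
There is $c>0$ such that, for $0<\Delta\le1$, at least half (in measure) of the numbers $\omega\in[\Omega-\Delta,\Omega+\Delta]$ satisfy
\begin{equation}\label{dio}
|e^{im\omega}-1|\ge c\Delta m^{-2}\qquad(m\ge1).
\end{equation}
Consequently $w_+\le C\ep^{1/2}$ and $w_-\le C\ep^{2/3}$.
\end{lem}

\begin{proof}
The $m$-th inequality fails on a set of measure $O((m\Delta+1)c\Delta m^{-3})$, and these measures sum to $O(c\Delta)$. Since $|\hat f_m|\le C|m|^{-7}$, solving \eqref{coh} by Fourier series gives $M(\omega)\le C/\Delta$ under \eqref{dio}. Take $\Delta=\ep^{1/2}$ for $w_+$ and $\Delta=\ep^{1/3}$ for $w_-$.
\end{proof}

Let $\Pi_L$ multiply the $m$-th Fourier coefficient by $k(m/L)$, where $k$ is smooth, even, supported in $[-2,2]$, and equal to $1$ on $[-1,1]$. We use the standard bounds, for $a\le7$,
\[
\|\partial^a\Pi_Lg\|_\infty\le CL^a\|g\|_\infty,\qquad\|\partial^a(U-\Pi_LU)\|_\infty\le CL^{a-8},
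\]
and the uniform convergence $\Pi_Lg\to g$ for continuous $g$.

\begin{prop}\label{upper}
The upper bounds in Theorems \ref{t1} and \ref{t2} hold, and so does \eqref{strip}.
\end{prop}

\begin{proof}
\emph{The common construction.} Take $S$ from Lemma \ref{nf} and put
\[
L=\max\bigl(\Delta^{-2/15},\ \sup|\partial_x^7S|^{1/7}\bigr),\qquad\text{so that}\quad\Delta L^7\to0 .
\]
Given $u\in C^7(\T)$, let $Z$ satisfy $Z'=u(\cdot+\Omega)-u-f$. In the variable $z=y-\mu u(x)$, the map $F^\pm$ is $\Ro_\Omega$ composed with the time-one map of $\Delta\tilde S$, where
\[
\tilde S=2S(x,z+\mu u(x),2t)\quad(t<\tfrac12),\qquad\tilde S=2\mu Z(x)/\Delta\quad(t\ge\tfrac12).
\]
Write $\Omega=2\pi p/q+d$, with $p/q$ in lowest terms, $q\le\Delta^{-1/2}$ and $q|d|\le2\pi\sqrt\Delta$. This is possible by Dirichlet's theorem. In a frame rotating with speed $2\pi p/q$, the iterates of $F^\pm$ are given by the flow of the $q$-periodic Hamiltonian
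\[
dz+\Delta\tilde S\bigl(x+2\pi kp/q-d(t-k),\,z,\,t-k\bigr),\qquad k\le t<k+1 .
\]
Rescale its period to one. It then has the form of Proposition \ref{kam}, with $\nu=qd$, $\delta=q\Delta$ and
\begin{equation}\label{avg}
\bar S(x,z)=\frac1q\sum_{k=0}^{q-1}\int_0^1\tilde S(x+2\pi k/q-dt,z,t)\,dt .
\end{equation}
Moreover $(|\nu|+\delta)^2L^7\le64\Delta L^7\to0$.

In each case below, $\mu u$ and $\mu Z/\Delta$ have $a$-th derivatives $O(L^a)$ for $0\le a\le7$. Also $z\in J$ forces $y$ into a compact set on the chosen side of $0$. Lemma \ref{nf}(b) then gives the derivative bounds of Proposition \ref{kam} and the lower bound on $|\bar S_{zz}|$. It remains to check (i) or (ii).

Once this is done, we have an essential curve $\Gamma$ with all $F^n\Gamma\subset\{z\in J\}$; recall that $F=P$ for $K>0$. As $\sigma$ lies on one side of $\Gamma$, each $F^n\sigma$ lies on the same side of $F^n\Gamma$. So $\mathcal S$ does not go beyond the strip $\{z\in J\}$.

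For $M(\omega)<\infty$ we shall use
\[
u=\Pi_Lu_\omega,\qquad Z=\int_\omega^\Omega u(\cdot+s)\,ds+U-\Pi_LU .
\]
Then $|\partial^au|\le CL^aM(\omega)$ and
\begin{equation}\label{Zb}
|\partial^aZ|\le CL^a\bigl(M(\omega)|\omega-\Omega|+\Delta^{16/15}\bigr).
\end{equation}

\emph{Theorem \ref{t1}.} Choose $\omega$ attaining $w_\pm$ up to $\ep$, and let $w=\Lambda(2\ep+w_\pm)$ with a large constant $\Lambda$. By Lemma \ref{freq}, $w\to0$. We have $\mu\le1/\Lambda$, $\mu M(\omega)\le1/\Lambda$ and $|\omega-\Omega|\le\Delta$. Take $J=\pm[1,2]$. By Lemma \ref{nf}(a) and \eqref{Zb},
\[
\bar S=h(z)+O(1/\Lambda)+o(1),
\]
and $C_0$ does not depend on $\Lambda$. So (ii) holds for large $\Lambda$, and $W^\pm\le3w$.

\emph{Theorem \ref{t2}(a), with $M(\Omega)<\infty$.} Take $w=\ep$ and $\omega=\Omega$. For a fixed $r>0$ take
\[
J=-\min u_\Omega+[r,2r]\quad\text{(upper side)},\qquad J=-\max u_\Omega-[r,2r]\quad\text{(lower side)}.
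\]
Here $u\to u_\Omega$ and $Z/\Delta\to0$ uniformly. Hence the functions $\tilde S$ are equicontinuous in $x$. Since $\Omega/2\pi$ is irrational, $q\to\infty$. The Riemann sums \eqref{avg} therefore satisfy $\osc\bar S(\cdot,z)\to0$ uniformly in $z$, and (ii) holds. As $r$ is arbitrary, we get \eqref{strip}, and $\limsup W^\pm/\ep\le\osc u_\Omega=M(\Omega)$.

\emph{Theorem \ref{t2}(b).} Choose $w$ with $w\Delta=\ep$, so $\mu=\Delta$, and take $d=0$. Solve $s(\cdot+\Omega)-s=\bar U-U$ by a finite sum, so $s\in C^8$. Take $u=s'$ and $Z=\bar U$. Then $\bar S$ and $\bar S_z$ converge uniformly to $h(z)+\bar U(x)$ and $h'(z)$.

The function $h+\bar U$ has level curves in $\pm z>0$ on which $\max|h(z)|$ is as close to $\osc\bar U$ as we please. Let $J$ be a small neighborhood of the range of such a curve. Then (i) holds. We obtain
\begin{equation}\label{resup}
\limsup|h(\pm W^\pm/w)|\le\osc\bar U .
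\end{equation}
Since $w=\ep^{1/2}$ on the upper side and $w=\ep^{2/3}$ on the lower side, this is the claimed upper bound.
\end{proof}

\section{The extent of the singularity set}\label{s5}

The next lemma shows that a thin band forces an approximate solution of the cohomological equation. It needs no regularity of the boundary of the band.

\begin{lem}\label{flux}
In the setting of Lemma \ref{nf}, suppose that $b=W^\pm/w$ stays bounded. Then there are measurable functions $\psi,\rho$ on $\T$ with
\[
0\le\psi\le b,\qquad\osc\rho\le|h(\pm b)|+O(\mu+\Delta),
\]
such that, as distributions,
\begin{equation}\label{hj}
\psi(x+\Omega)-\psi(x)=\mu f(x)-\Delta\rho'(x).
\end{equation}
\end{lem}

\begin{proof}
The set $F^n\{K<0\}$ is the region below $F^n\sigma$. On the upper side let $\mathcal A$ be the union of these regions over $n\in\mathbb Z$, and let $[y_0,y_1]=[0,b]$. On the lower side let $\mathcal A$ be their intersection, and let $[y_0,y_1]=[-b,0]$. In both cases $F\mathcal A=\mathcal A$ and
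\[
\{y<y_0\}\subset\mathcal A\subset\{y\le y_1\}.
\]
On the upper side $D\mathcal A=\mathcal A$, because $\mathcal A\supset\{K<0\}$. So $F^\pm\mathcal A=\mathcal A$ in both cases. Let $\psi(x)$ be the measure of $\{y\ge y_0:(x,y)\in\mathcal A\}$.

Let $\mathcal A_t$ be the image of $\mathcal A$ under the flow of $\Delta S$, for $0\le t\le1$. This flow moves $y$ by $O(\Delta)$. Choose $y_*=y_0-C\Delta$ so that every $\mathcal A_t$ contains a neighborhood of $\{y\le y_*\}$. Let $\psi_t(x)$ be the measure of the fiber of $\mathcal A_t$ above $y_*$. For a test function $\chi(x)$, conservation of area gives
\[
\frac{d}{dt}\int\chi\psi_t\,dx=\Delta\int\chi'(x)\int_{y_*}^\infty S_y\mathbf 1_{\mathcal A_t}\,dy\,dx-\Delta\int\chi(x)S_x(x,y_*,t)\,dx .
\]
The last term is the flux through $y=y_*$. Thus $\psi_1-\psi_0=-\Delta\rho'$, where
\begin{align*}
\rho&=\int_0^1\Bigl(S(x,y_*,t)+\int_{y_*}^\infty S_y\mathbf 1_{\mathcal A_t}\,dy\Bigr)dt\\
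&=h(y_0)+\int_0^1\kappa(t)\int_{y_0}^{y_1}h'\,\mathbf 1_{\mathcal A_t}\,dy\,dt+O(\mu+\Delta).
\end{align*}
The bound on $\osc\rho$ follows, since $h'$ has constant sign on $[y_0,y_1]$. Finally $\Sh_{\mu f}$ adds $\mu f$ to the fiber measure, and $\Ro_\Omega\Sh_{\mu f}\mathcal A_1=\mathcal A$. This gives \eqref{hj}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

The upper bounds are in Proposition \ref{upper} and Lemma \ref{freq}. For the lower bound, apply Lemma \ref{flux} with $w=\ep+W^\pm$, which tends to zero. Then $\psi$ and $\rho$ are bounded. It suffices to find $\omega$ with $|\omega-\Omega|\le\Delta$ and $\mu M(\omega)\le C$, since then $w_\pm\le Cw$.

Put $L=\Delta^{-1/4}$. The numbers $2\pi p/q$ with $q\le4L$ are at least $c\sqrt\Delta$ apart. By Lemma \ref{freq} we can choose $\omega\in[\Omega-\Delta,\Omega+\Delta]$ that satisfies \eqref{dio} and is at distance at least $\Delta/4$ from all of them. Let $v=\mu u_\omega$. We show that $v$ is bounded. By \eqref{dio},
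\[
\|v-\Pi_Lv\|_\infty\le C\sum_{m>L}m^{-5}/\Delta\le C .
\]

For the low modes, put $\rho_1=\rho-\Delta^{-1}\int_\Omega^\omega\psi(\cdot+s)\,ds$, which is bounded. Equation \eqref{hj} becomes $\psi(\cdot+\omega)-\psi=\mu f-\Delta\rho_1'$. Hence
\[
\hat v_m=\hat\psi_m+\frac{i\Delta m}{e^{im\omega}-1}\,\hat\rho_{1,m}\qquad(m\neq0).
\]
Write $\omega=2\pi p/q+d$ in lowest terms, with $q\le4L$ and $q|d|\le2\pi/(4L)$. By our choice, $|d|\ge\Delta/4$. Let $0<|m|\le2L$.
\begin{itemize}
\item If $q\nmid m$, then $m\omega/2\pi$ is at distance at least $1/(2q)$ from $\mathbb Z$. The multiplier of $\hat\rho_{1,m}$ is $O(\Delta L^2)$.
\item If $q\mid m$, then $|md|\le\pi$. The multiplier is $\Delta/d+O(\Delta L)$.
\end{itemize}
Summing over $m$,
\[
\Pi_Lv=\Pi_L\psi+\frac\Delta d\cdot\frac1q\sum_{k=0}^{q-1}(\Pi_L\rho_1)(\cdot+2\pi k/q)+\text{const}+O(\Delta L^3).
\]
Every non-constant term on the right is bounded. So $\mu M(\omega)\le\osc v\le C$.

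Finally, suppose that $f\not\equiv0$ on $\mathcal E$. Then $M(\omega)\ge\|f\|_\infty\ge c$, so $w_\pm\ge c\ep$. Also $K\circ F=\ep f+O(\ep^2)$ on $\sigma$, and $f$ takes both signs, so $W^\pm\ge c\ep$. The additive terms $\ep$ may therefore be dropped.\qed

\subsection{Proof of Theorem \ref{t2}}

(a) Suppose that $W^\pm/\ep\to b<\infty$ along a sequence. Apply Lemma \ref{flux} with $w=\ep$, and take a weak-$*$ limit $\psi$. Then $0\le\psi\le b$ and $\psi(\cdot+\Omega)-\psi=f$ almost everywhere. So the Birkhoff sums of $f$ are bounded by $b$ almost everywhere, and by continuity everywhere. Hence $\liminf W^\pm/\ep\ge M(\Omega)$. Proposition \ref{upper} gives the rest.

(b) Take $w\Delta=\ep$, so $\mu=\Delta$. By \eqref{resup}, Lemma \ref{flux} applies. Average \eqref{hj} over the shifts $x\mapsto x+k\Omega$, $0\le k<q$. The left side vanishes, so $\bar U$ plus the average of the shifts of $\rho$ is constant. Thus
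\[
\osc\bar U\le\osc\rho\le|h(\pm W^\pm/w)|+o(1),
\]
which matches \eqref{resup}.\qed

\section{Connecting orbits}\label{s6}

We now assume the hypotheses of Theorem \ref{t3}. Put $y=K/\ep$ and $z=y-u(x)$, and let $h$ be the function of the lower side. Fix $z_1<z_2$ and $r>0$ with
\[
[z_1-r,z_2+r]\subset(-\max u,-\min u),
\]
and work in the strip $z_1-r\le z\le z_2+r$. In the variables $(x,z)$, equation \eqref{coh} gives $F=\Ro_\Omega\Phi^+D$. The map $\Phi^+:(x,z)\mapsto(x',z')$ is $\mathrm{id}+O(\ep)$ in $C^1$, with $\partial x'/\partial z=\ep\tau+o(\ep)$.

\subsection{A twist map and an invariant cone}

As $D$ is not differentiable on $\sigma$, we use \emph{short chords}. These are the differences between a given point and a second point that tends to it, at fixed $\ep$. By Lemma \ref{flows}(b), $D$ displaces $(x,y)$ by
\begin{equation}\label{disp}
\bigl(\sqrt\ep\,h'(y)(1+O(\ep)),\ O(\ep^{3/2}|y|^{3/2})\bigr).
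\end{equation}
For $y<0$ the variational equation gives its Jacobian in $(x,y)$:
\[
\begin{pmatrix}1+O(\ep^{3/2})&\sqrt\ep\,h''(y)(1+O(\ep))\\ O(\ep^{3/2}|y|^{3/2})&1+O(\ep^{3/2})\end{pmatrix}.
\]
Integrate first horizontally and then vertically. A short chord $(\xi,\upsilon)$ at any point $(x,y)$ is sent to $(\xi_1,\upsilon_1)$, where
\begin{equation}\label{chord}
\upsilon_1=\upsilon+O(\ep^{3/2})(|\xi|+|\upsilon|),\qquad\xi_1=(1+O(\ep^{3/2}))\xi+b\,\upsilon_1 .
\end{equation}
Here $b\ge0$ depends on the chord, and $b\ge(1-O(\ep))\sqrt\ep\,h''(y)$ if $y<0$.

If $\tau<0$, then $F$ is not a twist map. We repair this by borrowing twist from the impacts. There is an arc $J_0$ around a minimum of $u$ over which $y\le-c$ throughout the strip. Choose a trigonometric polynomial with zero mean that is at least $1+|\tau|$ off $J_0$. Since $\Omega/2\pi$ is irrational, it equals $\beta(x+\Omega)-\beta(x)$ for a trigonometric polynomial $\beta$. Let $\mathsf T$ be the time-one map of $\ep\beta(x)z^2/2$, and put
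\[
\mathcal G=\mathsf TF\mathsf T^{-1}=\Ro_\Omega\mathsf T_1D\,\mathsf T_0,\qquad\mathsf T_0=\mathsf T^{-1},\quad\mathsf T_1=\Ro_{-\Omega}\mathsf T\Ro_\Omega\Phi^+ .
\]
The map $\mathcal G$ preserves area and has zero flux. Both $\mathsf T_0$ and $\mathsf T_1$ are $\mathrm{id}+O(\ep)$ in $C^1$.

\begin{lem}\label{twist}
As a point moves up a vertical line in the strip, its image under $\mathcal G$ moves strictly to the right, and its image under $\mathcal G^{-1}$ moves strictly to the left.
\end{lem}

\begin{proof}
By \eqref{chord}, the image of a short vertical chord $(0,\zeta)$ has horizontal component
\[
\zeta\bigl[b(1+O(\ep))+\ep\bigl(\tau+\beta(x+\Omega)-\beta(x)\bigr)+o(\ep)\bigr].
\]
The bracket is positive off $J_0$ by the choice of $\beta$. It is positive on $J_0$ because there $b\ge c\sqrt\ep$. The computation for $\mathcal G^{-1}$ is the same, with the opposite sign.
\end{proof}

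\begin{lem}\label{cone}
Let $\delta>0$. There is a continuous function $\gamma(x,z)$ such that, for small $\ep$, the slope field $m=\delta+\sqrt\ep\,\gamma$ has the following property. If $\mathcal G$ sends a short chord $\xi\,(1,m(Z))$ at $Z$, with $\xi>0$, to $(\xi',\zeta')$ with $\xi'>0$, then $\zeta'\le m(\mathcal GZ)\,\xi'$.
\end{lem}

\begin{proof}
For small $\eta'>0$ take a convex $C^2$ function $h_1$ such that:
\begin{itemize}
\item $h_1=0$ for $y\ge-\eta'$;
\item $h_1''\le(1-\eta')h''$ for $y<0$, with equality for $y\le-2\eta'$.
\end{itemize}
Then $|h_1'-h'|\le C\sqrt{\eta'}$ on the strip, and $b\ge\sqrt\ep\,h_1''(y)$ in \eqref{chord}. Define
\[
g(x,z)=h_1''(z+u)\,(\delta+u')^2+u''\,h_1'(z+u).
\]
The terms of order $0$ and $1$ in $\delta$ are derivatives in $x$. So
\[
\langle g\rangle=\delta^2\langle h_1''(z+u)\rangle\ge c_0\delta^2,
\]
where $c_0>0$ comes from the arc $J_0$ and does not depend on $\eta'$. The ergodic averages of $g$ over the rotation converge uniformly. Hence a Ces\`aro mean $\gamma$ of the Birkhoff sums of $g-\langle g\rangle$ satisfies
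\[
|\gamma(x+\Omega,z)-\gamma(x,z)+g-\langle g\rangle|\le c_0\delta^2/2 .
\]
Since $\mathcal GZ=\Ro_\Omega Z+O(\sqrt\ep)$, we get
\begin{equation}\label{mm}
m(\mathcal GZ)\ge m(Z)-\sqrt\ep\,g(Z)+\tfrac12c_0\delta^2\sqrt\ep-o(\sqrt\ep).
\end{equation}

By \eqref{chord}, after $D\mathsf T_0$ the chord has direction $(1+bs,s)$ in the variables $(x,y)$, where $s=m(Z)+u'(x)+O(\ep)$. Suppose first that $1+bs\le0$. Then the chord points down, and not to the right. The map $\mathsf T_1$ turns it by $O(\ep)$. So if $\xi'>0$ it is almost vertical and points down, and the claim holds.

If $1+bs>0$, its slope is
\[
\frac s{1+bs}\le\frac{s}{1+\sqrt\ep\,h_1''s}=s-\sqrt\ep\,h_1''s^2+O(\ep).
\]
To pass to $(x,z)$ we subtract $u'$ at the image point. By \eqref{disp} this is $u'(x)+\sqrt\ep\,u''h'+o(\sqrt\ep)$. The map $\mathsf T_1$ changes the resulting upper bound by $O(\ep)$. Therefore
\[
\zeta'/\xi'\le m(Z)-\sqrt\ep\,g(Z)+C\sqrt{\eta'}\sqrt\ep+o(\sqrt\ep).
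\]
Compare with \eqref{mm}, taking $\eta'$ so small that $C\sqrt{\eta'}\le c_0\delta^2/4$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

By the Morse condition, $u$ takes each of its intermediate values at some point where $u'<0$. By compactness there is $c_1>0$ with the following property. For every $\bar z\in[z_1,z_2]$ there is an arc on which $u'\le-3c_1$ and along which $\bar z+u$ passes from above $2c_1$ to below $-2c_1$. Fix $\delta$ with $4\pi\delta<\min(c_1,r/2)$, and take $m$ from Lemma \ref{cone}. For small $\ep$ we have $0<m<2\delta$.

Define closed sets $\mathcal A_n=\{z\le\psi_n(x)\}$ by
\[
\psi_0=z_1,\qquad\psi_{n+1}(x)=\max\{z:(x,z)\in\mathcal G\mathcal A_n\}.
\]
Thus we iterate, and fill in everything under the overhangs. Each $\psi_n$ is upper semicontinuous, and $\langle\psi_n\rangle$ does not decrease. We continue as long as $\langle\psi_n\rangle\le z_2$. Lemma \ref{twist} has the following consequence.
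\begin{quote}
$(\dagger)$ Let $Z_0\in\mathcal A_n$, and let $Z$ be a nearby point strictly to its right. If $\mathcal GZ$ is not to the right of $\mathcal GZ_0$, then $\mathcal GZ$ lies strictly below a point of $\mathcal G\mathcal A_n$.
\end{quote}
Indeed, slide $Z_0$ down until its image is on the vertical line through $\mathcal GZ$. Of two points on this line, the higher one has its preimage further left. In both uses below, the slide is small and stays in the strip.

\emph{Step 1: the graphs consist of orbit points.} We prove by induction:
\begin{quote}
$(*)$ For every $x$ there are $\xi_j\downarrow0$ with $\psi_n(x-\xi_j)\ge\psi_n(x)-m(x,\psi_n(x))\,\xi_j$.
\end{quote}
This is clear for $n=0$. It implies that the upper semicontinuous function $\psi_n-2\delta x$ attains its maximum on any interval only at the left end. So this function is decreasing. Hence $\psi_n$ is left-continuous and $\osc\psi_n\le4\pi\delta$. In particular the graphs of $\psi_n$ and $\psi_{n+1}$ lie inside the strip.

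Assume $(*)$ for $n$, and let $\mathcal GZ$ be on the graph of $\psi_{n+1}$, with $Z\in\mathcal A_n$. If $Z$ were strictly below the graph of $\psi_n$, all nearby points to its left would be in $\mathcal A_n$. By Lemma \ref{twist} these include the preimages of points just above $\mathcal GZ$, which is impossible. So $Z$ is on the graph of $\psi_n$.

By $(*)$, the points $Z_j=Z-\xi_j(1,m(Z))$ are in $\mathcal A_n$. By $(\dagger)$, their images are strictly to the left of $\mathcal GZ$. Lemma \ref{cone} now gives $(*)$ for $n+1$. We have also shown that the graph of $\psi_n$ is contained in $\mathcal G^n\{z=z_1\}$.

\emph{Step 2: each step gains area.} Use the vertical coordinate $\tilde y=y\circ\mathsf T_0$, which is $z+u(x)+O(\ep)$ in $C^1$. Take the arc that belongs to $\bar z=\langle\psi_n\rangle$. Over it, $\tilde y(x,\psi_n(x))$ decreases at a rate of at least $c_1$ and changes sign. Let $x_0$ be the last point at which it is non-negative. This point is at distance at least $c$ from the end of the arc. The point $Z_0=(x_0,\ \tilde y=0)$ is in $\mathcal A_n$. For a small constant $c_2$, the triangle
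\[
\mathcal T=\bigl\{\,0<\xi<c_2\ep,\quad -c_1\xi<\tilde y<-c_1\xi/2\,\bigr\},\qquad\xi=x-x_0,
\]
is disjoint from $\mathcal A_n$. By \eqref{disp}, for $Z\in\mathcal T$ the abscissa of $\mathcal GZ$ exceeds that of $\mathcal GZ_0$ by at most
\[
C\xi-\tfrac12\alpha\sqrt{\ep c_1\xi/2}.
\]
This is negative if $c_2$ is small. By $(\dagger)$, $\mathcal G\mathcal T\subset\mathcal A_{n+1}\setminus\mathcal G\mathcal A_n$. The area of $\mathcal T$ is at least $c\ep^2$, so
\[
\langle\psi_{n+1}\rangle\ge\langle\psi_n\rangle+c\ep^2 .
\]

Thus $\langle\psi_n\rangle>z_2$ for some $n\le C\ep^{-2}$. By Step 1, an orbit of $\mathcal G$ passes from $z=z_1$ to $z>z_2$ in $n$ steps. Undoing $\mathsf T$ changes $z$ by $O(\ep)$. Choose $z_1$ and $z_2$ within $\eta/2$ of $-\max u$ and $-\min u$.\qed

\section{The truncated tangency map}\label{s7}

The simulations in \cite{PR} concern the map
\[
\bar\phi=\phi+\Omega+\tau K-\alpha\sqrt{\max(-K,0)},\qquad\bar K=K+\ep\sin\bar\phi,\qquad\tau=\pm1 .
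\]
It has the form $P\circ D$ with $H_D=\frac23\alpha|K|^{3/2}$. Lemma \ref{nf} holds for it with $f=\sin(\cdot+\Omega)$ and $S^+=\frac12\tau y^2$. Our proofs use nothing else, so all three theorems apply, and Theorem \ref{t1} is uniform in $\Omega$. Here
\[
M(\omega)=\sup_n|\sin(n\omega/2)|\big/|\sin(\omega/2)|,
\]
which is comparable to $1/\operatorname{dist}(\omega,2\pi\mathbb Z)$. Evaluating $w_\pm$ and $u_\Omega$ gives the following.

\begin{cor}
Fix $\alpha>0$ and let $d=\operatorname{dist}(\Omega,2\pi\mathbb Z)$. For small $\ep$, uniformly in $\Omega$,
\[
W^+\asymp\min(\ep/d,\ \ep^{1/2}),\qquad W^-\asymp\min(\ep/d,\ \ep^{2/3}).
\]
If $d=0$, then $W^+\sim2\sqrt\ep$ and $W^-\sim(3\ep/\alpha)^{2/3}$. If $\Omega/2\pi$ is irrational, then $W^\pm\sim\ep/|\sin(\Omega/2)|$ and the conclusion of Theorem \ref{t3} holds.
\end{cor}

This proves the numerical Claim 2.6 of \cite{PR}. For the value $\Omega=(\sqrt5+1)/2$ used there, the predicted width is $\ep/0.724$. The fit reported in \cite[Section 6.2]{PR} for a Diophantine angle at $\ep=0.001$ is $\ep/(0.73-0.014\alpha)$. The higher resonances were not seen in those simulations because $\bar U$ vanishes for a single harmonic when $q\ge2$.

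\section{Discussion}\label{s8}

The width law has a simple reading. At height $w$ the twist supplies the rotation angles within about $w$ of $\Omega$ on the non-impacting side, and within about $\sqrt w$ on the impacting side. To first order, an invariant curve with rotation angle $\omega$ oscillates by $\ep M(\omega)$. The band ends at the first height that supplies a curve which fits on one side of $\sigma$.

The leading constant is not identified at degenerate resonances, nor for irrational $\Omega/2\pi$ with $M(\Omega)=\infty$. In those cases Theorem \ref{t1} gives the order of the widths when $f\not\equiv0$.

Theorem \ref{t3} is an asymptotic form of Claim 2.8 of \cite{PR}, for irrational angles. It does not prove that, at a fixed $\ep$, one orbit comes arbitrarily close to both boundaries of the band. It also says nothing about the resonant case with negative shear, which \cite{PR} leaves open. Since $z$ changes by $O(\sqrt\ep)$ per return, a crossing takes at least $c\,\ep^{-1/2}$ returns. The shortest crossing time thus lies between the orders $\ep^{-1/2}$ and $\ep^{-2}$, and its exact exponent remains to be found.

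\end{document}
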